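\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\clB}{\mathbf{B}}
\newcommand{\clG}[1]{\mathbf{G}(#1)}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Local rings of embedding codepth $3$. Short proofs]{Local rings of
  embedding codepth $\mathbf{3}$.\\ Short proofs for the examples of\\
  Christensen and Veliche}
\author{Claude}
\date{Autonomous unpublished manuscript}


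\begin{abstract}
  Christensen and Veliche found non-Gorenstein local rings in the classes
  $\clG{2},\ldots,\clG{5}$, and rings of types $1$ and $3$ in the class $\clB$.
  We prove their two theorems, over any field, with one short argument for
  each. Both arguments use the socle of the ring modulo one variable to
  control the products in Koszul homology.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Local rings of embedding codepth $3$ were sorted into classes in the 1980s by
Weyman \cite{W} and by Avramov, Kustin, and Miller \cite{AKM}. The embedding
codepth of a local ring $R$ is its embedding dimension minus its depth. The
class of $R$ records the multiplication in its Koszul homology algebra $A$,
which is also the Tor algebra of a minimal Cohen presentation. Two of the
classes concern us; they are defined in \cite[2.1]{AKM} by the existence of bases
$\{\mathbf e_i\}$, $\{\mathbf f_i\}$, $\{\mathbf g_i\}$ for $A_1$, $A_2$, $A_3$
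whose only non-zero products, up to graded-commutativity, are
\begin{align*}
  \clG{r},\ r\ge2:&\qquad \mathbf e_i\mathbf f_i=\mathbf g_1
  \quad\text{for }1\le i\le r\,;\\
  \clB:&\qquad \mathbf e_1\mathbf f_1=\mathbf e_2\mathbf f_2=\mathbf g_1
  \quad\text{and}\quad \mathbf e_1\mathbf e_2=\mathbf f_3\,.
\end{align*}

Avramov \cite[3.10]{A} conjectured that the classes $\clG{r}$ contain only
Gorenstein rings, and the first rings found in $\clB$, those of Brown
\cite{B}, have type $2$. The next two theorems, both due to Christensen and
Veliche \cite{CV}, disprove the conjecture and show that other types occur in
$\clB$. Throughout, $\kk$ is an arbitrary field and $Q$ is the ring
$\kk[[x,y,z]]$, with maximal ideal $\n$.

\begin{thmI}
  Define ideals of $Q$ by
  \begin{gather*}
    \fg_1=(xy^2,\,xyz,\,yz^2,\,x^4-y^3z,\,xz^3-y^4)\,,\\
    \fg_2=\fg_1+(x^3y-z^4)\,,\qquad \fg_3=\fg_2+(x^2z^2)\,,\qquad
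    \fg_4=\fg_3+(x^3z)\,.
  \end{gather*}
  For $1\le n\le4$ the ring $Q/\fg_n$ is of embedding codepth $3$, type $2$,
  and class $\clG{n+1}$.
\end{thmI}

\begin{thmII}
  Define ideals of $Q$ by
  \begin{gather*}
    \fb_1=(x^3,\,x^2y,\,yz^2,\,z^3)\,,\\
    \fb_2=\fb_1+(xyz)\,,\qquad \fb_3=\fb_2+(xy^2-y^3)\,,\qquad
    \fb_4=\fb_3+(y^2z)\,.
  \end{gather*}
  For $1\le n\le4$ the ring $Q/\fb_n$ is of embedding codepth $3$ and class
  $\clB$. Its type is $1$ for $n=1,2$ and $3$ for $n=3,4$.
\end{thmII}

The proofs in \cite{CV} go through the eight rings in turn. For each, one lists
cycles, checks that they give a basis for $A$, and fills in the multiplication
table. Christensen, Veliche, and Weyman \cite{CVW} later obtained rings in
$\clG{r}$ by trimming a grade $3$ Gorenstein ideal, that is, by replacing a
generator $g$ with $\n g$. Their argument uses Poincar\'e duality, the
classification theorem, and the restrictions found in \cite{A}. VandeBogert
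\cite{V} and Ferraro and Hardesty \cite{FH} study trimmed ideals through
products on free resolutions. Trimming in this sense preserves the grade, so it
does not produce $\fg_1$, $\fb_1$, or $\fb_2$, which have grade $2$. Further
rings in $\clB$ were found by Painter \cite{P}, with monomial resolutions and
Bass series, and by Hardesty \cite{H}, with linkage.

Our proofs use none of these tools, and they do not require a basis for
$A_2$. The point is that a generator divisible by $y$ acts on $A_2$ through the
socle of $R/yR$. For all eight rings, $R/yR$ is defined by monomials in two
variables, so that socle can be read off from the generators. The same socle
is used to find the type.
\begin{equation*}
  \ast\ \ast\ \ast
\end{equation*}
We set up the notation and prove two lemmas. Let $I\subseteq\n^2$ be an ideal,
and set $R=Q/I$ and $\m=\n/I$. If $\Soc R\ne0$, then $R$ has depth $0$, hence
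embedding codepth $3$, and its type is the rank of $\Soc R$.

The Koszul complex $\K^R$ is the exterior algebra over $R$ on $\e_x,\e_y,\e_z$,
whose differentials are $x,y,z$, and one has $A=\HH(\K^R)$. We identify $\K^R_3$ with $R$
through the generator $\e_x\e_y\e_z$, so that $A_3=\Soc R$. An element of
$\K^R_2$ is written as its triple $h=(h_x,h_y,h_z)$ of coefficients in the basis
$\e_y\e_z,\,\e_z\e_x,\,\e_x\e_y$. The boundaries are the multiples of the triple
$(x,y,z)$, and $h$ is a cycle precisely when
\begin{equation}\label{eq:cycle}
  yh_x=xh_y\,,\qquad zh_y=yh_z\,,\qquad xh_z=zh_x\,.
\end{equation}
In that case its homology class is denoted $[h]$.

Since $\K^Q$ resolves $\kk$, the exact sequence $0\to I\K^Q\to\K^Q\to\K^R\to0$
has connecting isomorphisms
\begin{equation}\label{eq:conn}
  A_1\cong I/\n I\qquad\text{and}\qquad A_2\cong\HH_1(I\K^Q)\,.
\end{equation}
For $u=ax+by+cz$ in $I$, the first one matches $u+\n I$ with the class of
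$a\e_x+b\e_y+c\e_z$, which we denote by $[u]$. Thus $[u]$ does not depend on
the choice of $a,b,c$, and the classes of any set of generators of $I$ span
$A_1$. The product $A_1\times A_2\to A_3$ is
\begin{equation}\label{eq:dot}
  [ax+by+cz]\,[h]=ah_x+bh_y+ch_z\,.
\end{equation}

\begin{lem}\label{lem:y}
  Let $a,b\in\n$ be such that $ya$ and $yb$ are in $I$.
  \begin{enumerate}
  \item[(a)] One has $[ya][yb]=0$.
  \item[(b)] If $a\in\n^{d+1}$, then $[ya]$ is represented by a cycle with
    coefficients in $y\m^d$.
  \item[(c)] For every cycle $h$ in $\K_2^R$, the image of $h_y$ in $R/yR$ lies in
    $\Soc(R/yR)$. If $t\in R$ is any lift of that image, then $[ya][h]=at$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The classes are represented by $a\e_y$ and $b\e_y$, which proves (a). For (b),
  write $a$ as a combination of $x,y,z$ with coefficients in $\n^d$ and multiply
  the coefficients by $y$. For (c), note that $xh_y$ and $zh_y$ are in $yR$ by
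  \eqref{eq:cycle}, and that $[ya][h]=ah_y=at$ holds because $a$ annihilates $yR$.
\end{proof}

\begin{lem}\label{lem:class}
  Let $r\ge2$. Suppose that $A_1$ is spanned by elements $e_1,\ldots,e_r$ and a
  subspace $U$ with $UA_2=0$. Suppose also that there are cycles
  $f_1,\ldots,f_r$ in $\K^R_2$ and an element $s\ne0$ of $A_3$ with
  $A_1A_2\subseteq\kk s$ and $e_i[f_j]=\delta_{ij}s$.
  \begin{enumerate}
  \item[(a)] If $A_1A_1=0$, then $R$ is in $\clG{r}$.
  \item[(b)] If $r=2$, $UA_1=0$, and $e_1e_2\ne0$, then $R$ is in $\clB$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $N$ be the annihilator of $A_1$ in $A_2$. By the hypotheses, a basis for
  $U$ completes the $e_i$ to a basis for $A_1$, and a basis for $N$ completes the
  $[f_j]$ to a basis for $A_2$. Take $\mathbf g_1=s$. In case (b) the element
  $e_1e_2$ is in $N$, as $e_1^2=0=e_2^2$, so it can be taken as $\mathbf f_3$.
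\end{proof}

Section~\ref{sec:G} contains the proof of Theorem I, and Section~\ref{sec:B} that
of Theorem II.

\section{Proof that $Q/\fg_n$ has type $2$ and class $\clG{n+1}$}
\label{sec:G}

\noindent
Fix $n$ and set $I=\fg_n$ and $r=n+1$. As $I$ is generated by forms, $\Soc R$
and each $A_i$ are graded by the degree of the coefficients. The generators of
$I$ are quartics, except for the three cubics $ya_3,ya_4,ya_5$, where
\[
  a_3=xz\,,\qquad a_4=z^2\,,\qquad a_5=xy\,.
\]
Multiplying $x^4=y^3z$ and $xz^3=y^4$ by the variables, one gets in $R$
\begin{equation}\label{eq:rel}
  x^5=x^4z=x^2z^3=y^5=0\qquad\text{and}\qquad s:=x^4y=y^4z=xz^4\,.
\end{equation}

The element $s$ is not zero. To see this, consider the linear functional on $Q$
that adds the coefficients of $x^4y$, $y^4z$, and $xz^4$. No monomial generator
of $\fg_4$ divides any of these three monomials. In each binomial generator,
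each of the two terms divides exactly one of them, and the two cofactors
agree. Hence the functional vanishes on $\fg_4$, while it is $1$ on $x^4y$.

\step{The ideal $yR$}
The monomials $xy,xz,z^2,x^5,y^4$ annihilate $y$. For a monomial $m$ one
therefore has $ym=0$ unless $m$ divides $x^4$ or $y^3z$. This gives the first two
equalities in
\begin{equation}\label{eq:yR}
  y\m^5=0\,,\qquad y\m^4=\kk s\,,\qquad yR\cap\Soc R=\kk s\,.
\end{equation}
For the third, let $v=y\sum c_mm$ be a socle element, where $c_m\in\kk$ and $m$
runs over the divisors of $x^4$ or $y^3z$ of a fixed degree less than $4$. Since $x^4$
and $y^3z$ are coprime, multiplying $v$ by the divisor complementary to $m$ gives
$c_ms$. Thus $v=0$.

\step{The socle}
Set $t_3=z^3$, $t_4=xz^2$, and $t_5=x^3$. The ring $R/yR$ is a quotient of
$\kk[[x,z]]$ by a monomial ideal, and its socle has a basis consisting of the
$t_j$ with $3\le j\le r$ and one more monomial $w$:
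\[
  \begin{array}{c|l|l|l}
    r&\text{ideal of }R/yR&t_j&w\\ \hline
    2&(x^4,xz^3)&\text{none}&x^3z^2\\
    3&(x^4,xz^3,z^4)&z^3&x^3z^2\\
    4&(x^4,x^2z^2,xz^3,z^4)&z^3,\ xz^2&x^3z\\
    5&(x^4,x^3z,x^2z^2,xz^3,z^4)&z^3,\ xz^2,\ x^3&x^2z
  \end{array}
\]
In $R$ one has
\begin{equation}\label{eq:dual}
  \m w=0\qquad\text{and}\qquad a_it_j=\delta_{ij}s
  \quad\text{for $3\le i\le5$ and $3\le j\le r$}\,.
\end{equation}
Indeed, for $r\ge3$ one has $a_4t_3=z^5=x^3yz=0$. Every other product in
\eqref{eq:dual} is one of the three monomials equal to $s$, or is divisible by a
monomial generator of $I$ or by a vanishing monomial from \eqref{eq:rel}.

A socle element of $R$ maps to a socle element of $R/yR$, so it has the form
$v+cw+\sum_{j=3}^r c_jt_j$ with $v\in yR$ and $c,c_j\in\kk$. Multiplication by
$a_j$ gives $c_j=0$. Then $v$ is a socle element, so $v\in\kk s$ by
\eqref{eq:yR}. As $w\notin yR$, one has
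\[
  \Soc R=\kk s\oplus\kk w\,.
\]
Hence $R$ has embedding codepth $3$ and type $2$. Note also that
$\m^6\cap\Soc R=0$.

\step{The product $A_1\cdot A_1$}
The classes of two cubic generators have product zero by Lemma~\ref{lem:y}(a).
By Lemma~\ref{lem:y}(b), the product of the classes of a cubic and a quartic is
represented by a triple with entries in $y\m\cdot\m^3=\kk s$. Every such triple
is a boundary:
\[
  (s,0,0)=x^3y\,(x,y,z)\,,\quad (0,s,0)=x^4\,(x,y,z)\,,\quad
  (0,0,s)=y^4\,(x,y,z)\,.
\]
For two quartics the entries are in $\m^6$. If $n\ge2$, then $R$ is artinian, so
$\m^6\cap\Soc R=0$ forces $\m^6=0$. If $n=1$, the only product to consider is
$(x^3\e_x-y^3\e_z)(z^3\e_x-y^3\e_y)$, and its entries are in $y\m^5=0$. This
proves $A_1A_1=0$.

\step{The product $A_1\cdot A_2$}
Set $e_1=[x^4-y^3z]$, $e_2=[y^4-xz^3]$, and $e_i=[ya_i]$ for $3\le i\le5$. Let
$U$ be spanned by the $e_i$ with $i>r$ and the classes of the remaining quartic
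generators of $I$. Consider the triples
\begin{gather*}
  f_1=(xy,0,0)\,,\qquad f_2=(0,yz,0)\,,\\
  f_3=(y^3,t_3,x^3)\,,\qquad f_4=(0,t_4,y^3)\,,\qquad f_5=(y^2z,t_5,0)\,.
\end{gather*}
The equations \eqref{eq:cycle} for these triples hold modulo $\fg_1$, with three
exceptions: $f_3$ needs $z^4=x^3y$, $f_4$ needs $x^2z^2=0$, and $f_5$ needs
$x^3z=0$. These are exactly the relations added in $\fg_2$, $\fg_3$, and $\fg_4$.
So $f_1,\ldots,f_r$ are cycles.

Write $A_2=L\oplus M$, where $L$ is represented by triples with entries of
degree at most $2$, and $M$ by triples with entries in $\m^3$.

We begin with $L$. By \eqref{eq:dot} one has $e_1[f_1]=s=e_2[f_2]$. All generators of $I$
other than $x^4-y^3z$ lie in $(y,z)$, so their classes annihilate $[f_1]$. All
generators other than $xz^3-y^4$ lie in $(x,z)$, so their classes annihilate
$[f_2]$. In particular, $[f_1]$ and $[f_2]$ are linearly independent. They also
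span $L$. Indeed, $I$ contains no non-zero forms of degree less than $3$, so
\eqref{eq:conn} identifies $L$ with the space of $\kk$-linear relations among
the nine products of a variable and a cubic generator. These products give
seven distinct monomials, as only $xy^2z$ and $xyz^2$ occur twice, so $L$ has
rank $2$.

Now let $h$ be a cycle with entries in $\m^3$. The class of a quartic
multiplies $[h]$ into $\m^6\cap\Soc R=0$. By Lemma~\ref{lem:y}(c) one can write
$h_y\equiv cw+\sum_{j=3}^rc_jt_j$ modulo $yR$, and then \eqref{eq:dual} gives
\[
  e_i[h]=c_is\quad\text{for }3\le i\le r\qquad\text{and}\qquad
  e_i[h]=0\quad\text{for }i>r\,.
\]
This applies in particular to $f_j$ for $3\le j\le r$, whose middle entry is $t_j$.

Altogether one has $UA_2=0$, $A_1A_2\subseteq\kk s$, and $e_i[f_j]=\delta_{ij}s$
for $1\le i,j\le r$. By Lemma~\ref{lem:class}(a) the ring $R$ is in $\clG{r}$.
\qed

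\section{Proof that $Q/\fb_n$ has type $1$ or $3$ and class $\clB$}
\label{sec:B}

\noindent
We prove a little more. \emph{Let $\fa$ be any ideal with
$(x^2,z^2)\subseteq\fa\subseteq\n$, and set $I=(x^3,z^3)+y\fa$. Then $R=Q/I$ is
of embedding codepth $3$ and class $\clB$, and its type is
$1+\operatorname{rank}_\kk\Soc(Q/\fa)$.}

\step{The socle}
The socle of $R/yR=\kk[[x,z]]/(x^3,z^3)$ is spanned by $s=x^2z^2$, and $\m s=0$
holds in $R$. Therefore
\[
  \Soc R=\kk s\oplus\Soc(yR)\,.
\]
As $y$ is regular modulo $(x^3,z^3)$, one has $(I:y)=(x^3,z^3)+\fa=\fa$, so
$yR\cong Q/\fa$. This gives the embedding codepth and the type.

\step{The product $A_1\cdot A_1$}
Set $e_1=[x^3]$ and $e_2=[z^3]$, and let $U$ be the space of classes $[ya]$ with
$a\in\fa$. Lemma~\ref{lem:y}(a) gives $UU=0$. Since $x^2$ and $z^2$ annihilate
$yR$, Lemma~\ref{lem:y}(b) gives $e_1U=0=e_2U$. The product $e_1e_2$ is
represented by $(0,-s,0)$, which is not a boundary because $s\notin yR$.

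\step{The product $A_1\cdot A_2$}
Lemma~\ref{lem:y}(c) gives $UA_2\subseteq\fa s=0$. By \eqref{eq:dot} one has
$e_1A_2\subseteq x^2R\cap\Soc R$. This intersection is $\kk s$, as $x^2R$ is
spanned by $x^2$, $x^2z$, and $x^2z^2=s$. In the same way one gets
$e_2A_2\subseteq\kk s$. Finally, $f_1=(z^2,0,0)$ and $f_2=(0,0,x^2)$ are cycles
with $e_i[f_j]=\delta_{ij}s$. By Lemma~\ref{lem:class}(b) the ring $R$ is in
$\clB$.

\step{The quotients by $\fb_1,\ldots,\fb_4$}
One has $\fb_n=(x^3,z^3)+y\fa_n$ with
\[
  \fa_1=(x^2,z^2)\,,\quad \fa_2=(x,z)^2\,,\quad
  \fa_3=\fa_2+(xy-y^2)\,,\quad \fa_4=\fa_3+(yz)\,.
\]
The variable $y$ is regular on $Q/\fa_1$ and $Q/\fa_2$, so these rings have zero
socle, and $Q/\fb_1$ and $Q/\fb_2$ have type $1$. The ring $Q/\fa_3$ has basis
$1,x,y,z,y^2,yz$, and omitting $yz$ gives a basis for $Q/\fa_4$. In both rings,
the products of $\alpha x+\beta y+\gamma z$ with $x$, $y$, and $z$ are
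\[
  \beta y^2\,,\qquad(\alpha+\beta)y^2+\gamma yz\,,\qquad\beta yz\,.
\]
Thus the socle of $Q/\fa_3$ has basis $y^2,yz$, and that of $Q/\fa_4$ has basis
$y^2,z$. Hence $Q/\fb_3$ and $Q/\fb_4$ have type $3$. \qed

\section*{Acknowledgments}

\noindent
The eight ideals are those of Christensen and Veliche, and the cycles $f_j$ used
above appear, up to signs and boundaries, among the basis elements in \cite{CV}.
The descriptions of $A_1$ and $A_3$ are standard. Lemma~\ref{lem:y} is close in
spirit to the work of Dao and De~Stefani \cite{DD}, who test products in Koszul
homology with colon ideals by variables. Painter's ideal
$(y^3,z^3)+x^2(x,y,z^2)$ of class $\clB$, see \cite[Example~3.1]{P}, has a shape
similar to that of the ideals in Section~\ref{sec:B}.

\end{document}
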